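\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\NCSP{\mathsf{\#CSP}}
\def\Part{\mathsf{\#Part}}
\def\Pin{\mathsf{Pin}}
\def\im{\mathsf{im}}
\let\vf=\varphi
\let\ve=\varepsilon
\let\sse=\subseteq
\let\ov=\overline

\title{Counting Matrix Partitions: Refinements and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric matrix over $\{0,1,*\}$ prescribes a way to partition a graph: its entries say which pairs of parts must have no edges between them and which must be completely joined. The complexity of counting such partitions is known when the vertices carry arbitrary lists (G\"obel et al., 2015). Without lists it is known for matrices with at most four rows (Dyer, Goldberg and Richerby, 2016). The latter authors conjectured that a dichotomy holds for every matrix and, more specifically, that lists never affect the complexity.

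We prove the first conjecture and disprove the second. For every matrix and every family of allowed lists the counting problem is either in FP or \#P-complete, and it is decidable which. The criterion is stated in terms of multi-sorted refinements of the matrix, an idea we take from the work of Kazeminia and Bulatov on modular counting. We also give a $6\times6$ matrix whose partitions are easy to count without lists and hard to count with them, and we show that every counting CSP can be presented as a matrix partition problem.
\end{abstract}

\section{Introduction}

Colourings, split partitions, homogeneous sets and skew cutsets all divide a graph into a few parts, with rules on the edges inside and between the parts. Feder, Hell, Klein and Motwani \cite{FHKM} introduced matrix partitions as a common framework for such problems; see \cite{Hell} for a survey. The framework extends graph homomorphisms by letting non-edges impose constraints too. Counting graph homomorphisms was classified by Dyer and Greenhill \cite{DG} in 2000. To the best of our knowledge, the corresponding question for matrix partitions has remained open.

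\medskip\noindent\textbf{Matrix partitions.}
Let $D$ be a finite set and $M\in\{0,1,*\}^{D\times D}$ a symmetric matrix. For $c\in\{0,1,*\}$ put
\[
R_c=\{(a,b)\mid M(a,b)\in\{c,*\}\},\qquad R_c(a)=\{b\mid (a,b)\in R_c\}.
\]
Thus $R_0\cup R_1=D^2$ and $R_0\cap R_1=R_*$. For distinct vertices $u,v$ of a simple graph $G=(V,E)$, let the \emph{colour} $G(u,v)$ be $1$ if they are adjacent and $0$ otherwise. An \emph{$M$-partition} of $G$ is a mapping $\vf:V\to D$ with $(\vf(u),\vf(v))\in R_{G(u,v)}$ for all $u\ne v$.

Let $\cL$ be a family of subsets of $D$, called \emph{lists}. In the problem $\Part(M,\cL)$ we are given a graph with a list from $\cL$ on each vertex, and we count the $M$-partitions that map each vertex into its list. We assume $\bigcup\cL=D$, as other elements can be deleted from $M$. The problem without lists is $\Part(M)=\Part(M,\{D\})$.

A product $X\times Y\sse D^2$ is \emph{pure} if it is contained in $R_0$ or in $R_1$. A family $\cX$ of subsets of $D$ is \emph{pure} if $X\times Y$ is pure for all $X,Y\in\cX$, including $X=Y$.

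\medskip\noindent\textbf{Counting CSP.}
For a finite relational structure $\cH$, the problem $\NCSP(\cH)$ asks for the number of solutions of a system of constraints that use the relations of $\cH$. Bulatov \cite{Bul} proved that it is always in FP or \#P-complete. Dyer and Richerby \cite{DR} showed that the dividing line is a decidable property called strong balance. These theorems do not cover matrix partitions. In a CSP we may leave a pair of variables unconstrained, whereas in a matrix partition every pair is constrained. Gadgets attached to different vertices therefore interfere with each other.

\medskip\noindent\textbf{The existing results on counting partitions.}
If $D\times D$ is pure, $\Part(M)$ is a graph homomorphism problem, possibly after complementing the input, and \cite{DG} applies. Hell, Hermann and Nevisi \cite{HHN} classified $\Part(M)$ for $|D|\le3$. G\"obel, Goldberg, McQuillan, Richerby and Yamakami treated all matrices when the lists are closed under subsets. A binary relation is \emph{rectangular} if, whenever it contains three pairs of a product $\{a,a'\}\times\{b,b'\}$, it contains the fourth. Lists $D_1,\dots,D_k$ form a \emph{derectangularising sequence} if they form a pure family and the composition of the relations $R_*\cap(D_i\times D_{i+1})$, $i<k$, is not rectangular.

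\begin{theorem}[\cite{GGMRY}]\label{the:lists}
Let $\cL$ be closed under subsets. Then $\Part(M,\cL)$ is \#P-complete if there is a derectangularising sequence, and is in FP otherwise.
\end{theorem}

Dyer, Goldberg and Richerby \cite{DGR} gave a computer-assisted classification of $\Part(M)$ for $|D|=4$. They conjectured that a dichotomy holds for all $D$. More specifically, they conjectured that $\Part(M)$ always has the same complexity as $\Part(M,2^D)$.

\medskip\noindent\textbf{Our Results.}
Our starting point is an idea of Kazeminia and Bulatov \cite{KB}. They found that the complexity of modular counting may be invisible in a structure itself, and become visible in its \emph{refinement}. This is a multi-sorted structure with a separate sort for each range of values that an instance can enforce on a variable. We apply the idea to exact counting of matrix partitions. The first task is to identify the ranges that a graph can enforce.

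We call a pure family $\cX$ of nonempty sets a \emph{refinement} of $(M,\cL)$ if every $X\in\cX$ lies in a list $L\in\cL$ with the following property. For each $a\in L-X$ there are $y\in D$ and $c\in\{0,1\}$ such that
\[
X\sse R_c(y),\qquad a\notin R_c(y),\qquad \{y\}\times X'\text{ is pure for all }X'\in\cX.
\]
Informally, a vertex with value $y$ can remove $a$ from the range $X$ without damaging the other ranges. Let $\cH_\cX$ be the multi-sorted structure whose sorts are the members of $\cX$ and whose relations are $R_*\cap(X\times Y)$ for $X,Y\in\cX$.

\begin{theorem}\label{the:main}
Let $M$ be a symmetric matrix over $\{0,1,*\}$ and $\cL$ any family of lists. If $\cH_\cX$ is strongly balanced for every refinement $\cX$ of $(M,\cL)$, then $\Part(M,\cL)$ is in FP. Otherwise it is \#P-complete. The criterion is decidable.
\end{theorem}

The case $\cL=\{D\}$ proves the dichotomy conjectured in \cite{DGR}. The more specific conjecture is false unless $\mathrm{FP}=\#\mathrm P$.

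\begin{theorem}\label{the:counter}
For every $D$ with $|D|\ge6$ there is a matrix $M$ such that $\Part(M)$ is in FP and $\Part(M,2^D)$ is \#P-complete.
\end{theorem}

We do not determine whether this can happen for $|D|=5$. Finally, a variant of the binarization used in \cite{KB} shows that the counting CSP dichotomy is an unavoidable ingredient of Theorem~\ref{the:main}.

\begin{theorem}\label{the:binary}
From a finite relational structure $\cH$ one can construct in polynomial time a matrix $M$ such that $\NCSP(\cH)$ and $\Part(M)$ are Turing reducible to each other.
\end{theorem}

Section~\ref{sec:overview} proves Theorem~\ref{the:counter} and outlines the rest.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. The matrix $M$ and the family $\cL$ are fixed, and \emph{bounded} means bounded in terms of them. All reductions are polynomial time Turing reductions. A \emph{solution} is an $M$-partition that respects the lists.

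\subsection{Multi-sorted structures}

A multi-sorted structure has finitely many finite sorts, regarded as disjoint, and finitely many relations, each a subset of a product of sorts. In an instance of its counting CSP every variable is assigned a sort. We identify such a structure with the ordinary structure on the disjoint union of the sorts that has an extra unary relation for each sort. The two counting problems are equivalent.

A relation is \emph{pp-definable} if it can be defined using the given relations, equality, conjunction and existential quantification. A structure is \emph{strongly balanced} if, for every pp-definable relation $Q(\mathbf x,\mathbf y,\mathbf z)$ with its coordinates divided into three nonempty groups, the matrix with entries $|\{\mathbf z\mid Q(\mathbf x,\mathbf y,\mathbf z)\}|$ is block diagonal with blocks of rank at most one, up to permuting rows and columns. We use the following results.

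\begin{theorem}[\cite{Bul,DR}]\label{the:csp}
If $\cH$ is strongly balanced, then its binary relations are rectangular and $\NCSP(\cH)$ is in FP. If $\cH$ is not strongly balanced, then $\NCSP(\cH)$ is \#P-complete. Strong balance is decidable.
\end{theorem}

\begin{theorem}[\cite{DG}]\label{the:dg}
Let $H$ be a graph, possibly with loops. Counting homomorphisms from simple graphs to $H$ is \#P-complete unless every component of $H$ is a complete graph with all loops, a complete bipartite graph, or a single vertex. In particular, it is \#P-complete if the edge relation of $H$ is not rectangular.
\end{theorem}

\begin{theorem}[\cite{BD}]\label{the:constants}
Adding equality and all one-element unary relations to $\cH$ gives a counting CSP that is reducible to $\NCSP(\cH)$.
\end{theorem}

\subsection{The two views on a partition}\label{sec:views}

Fix lists $L_1,\dots,L_k\in\cL$, with repetitions allowed. A \emph{typed graph} is a graph $G$ with a mapping $\tau:V\to[k]$; the vertex $v$ has list $L_{\tau(v)}$. A \emph{tuple} is a sequence $A=(A_1,\dots,A_k)$ with $A_i\sse L_i$. Entries may be empty, and tuples are ordered by entrywise inclusion. The \emph{image} $\im(\vf)$ of a solution is the tuple with entries $\vf(\tau^{-1}(i))$. We write $Z_A(G)$ for the number of solutions with $\im(\vf)\sse A$.

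A \emph{pattern} is a symmetric matrix $\ve\in\{0,1\}^{k\times k}$. A tuple $A$ \emph{fits} $\ve$ if $A_i\times A_j\sse R_{\ve_{ij}}$ for all $i,j$. A tuple that fits some pattern is \emph{pure}. For typed graphs $G,G'$, let $G\oplus_\ve G'$ be their disjoint union in which a vertex of type $i$ in $G$ and a vertex of type $j$ in $G'$ are joined with colour $\ve_{ij}$.

\begin{lemma}\label{lem:views}
Let $A$ fit $\ve$. Then $Z_A(G)$ is the number of mappings with $\vf(v)\in A_{\tau(v)}$ for all $v$, and $(\vf(u),\vf(v))\in R_*$ whenever $u\ne v$ and $G(u,v)\ne\ve_{\tau(u)\tau(v)}$. In particular,
$Z_A(G\oplus_\ve G')=Z_A(G)Z_A(G')$.
\end{lemma}

\begin{proof}
On $A_i\times A_j$ the relation $R_{\ve_{ij}}$ always holds, so $R_{1-\ve_{ij}}$ coincides there with $R_*$.
\end{proof}

Thus, inside a pure tuple, a partition problem is an ordinary multi-sorted CSP.

\subsection{Sparse-dense partitions}

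A partition $(U_0,U_1)$ of the vertices of a graph is \emph{$s$-sparse-dense} if $U_0$ contains no clique of size $s+1$ and $U_1$ contains no independent set of size $s+1$. We recall the short proof of the following lemma.

\begin{lemma}[\cite{FHKM}]\label{lem:sd}
For fixed $s$, all $s$-sparse-dense partitions of a graph can be listed in polynomial time.
\end{lemma}

\begin{proof}
Call a set sparse if it has no clique of size $s+1$. By Ramsey's theorem there is $r=r(s)$ such that $|S-U_0|<r$ for every sparse $S$ and every such partition. Start with $S=\emptyset$ and, while possible, replace $S$ by a larger sparse set that differs from it in fewer than $2r$ vertices. If $|S|<|U_0|$, a step is possible: exchange $S-U_0$ for $|S-U_0|+1$ vertices of $U_0-S$. So at the end $|U_0-S|\le|S-U_0|<r$ for every partition $(U_0,U_1)$. It remains to try all sets that differ from $S$ in fewer than $2r$ vertices.
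\end{proof}

\section{Overview of the Results}\label{sec:overview}

\subsection{The Failure of Lists}

The sets in a derectangularising sequence need not be enforceable by any graph.

\begin{example}\label{exa:six}
Let $D=\{00,01,10,11,q_0,q_1\}$, in this order, and
\[
M=\left(\begin{array}{cccc|cc}
0&0&*&*&*&0\\ 0&0&*&*&0&*\\ *&*&0&0&*&0\\ *&*&0&0&0&*\\ \hline
*&0&*&0&1&1\\ 0&*&0&*&1&1
\end{array}\right).
\]
The sets $\{00,10\}$, $\{00,01,10\}$, $\{q_0,q_1\}$ form a pure family. The composition of the two star relations along this sequence is $\{(00,q_0),(10,q_0),(10,q_1)\}$, which is not rectangular.
\end{example}

\begin{proof}[Proof of Theorem~\ref{the:counter}]
Take the matrix of Example~\ref{exa:six} with $m=|D|-5$ copies of the row and column $q_0$. The list problem is \#P-complete by Theorem~\ref{the:lists}.

For an $M$-partition of $G$, let $K$ be the set of vertices mapped to the $q$'s and let $B=V-K$. Then $K$ is a clique, and the first bits of the values form a proper $2$-colouring of $G[B]$. The second bit of a value in $B$, or the index of a value in $K$, must be constant along every edge between $B$ and $K$. There are no other conditions. Hence the number of $M$-partitions is
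\[
\sum_{(B,K)}2^{\,\mathrm{comp}(G[B])}\prod_C\bigl(1+m^{|C\cap K|}\bigr).
\]
Here $(B,K)$ ranges over the partitions into a bipartite graph and a clique, $\mathrm{comp}$ counts connected components, and $C$ ranges over the components of the graph on $V$ formed by the edges between $B$ and $K$. By Lemma~\ref{lem:sd} the sum can be evaluated in polynomial time.
\end{proof}

The example also shows why the algorithm of \cite{GGMRY} cannot be reused as it stands. That algorithm passes to arbitrary sublists. Here, removing the value $11$ from some of the vertices turns an easy problem into a hard one.

\subsection{Remedies}

\textbf{Refinements.}
We replace arbitrary sublists by refinements and prove reductions in both directions. Call $(M,\cL)$ \emph{locally rectangular} if there are no two-element sets $X,Y$, possibly equal and each contained in a list, such that $X\times X$ and $Y\times Y$ are pure and $M$ has exactly three stars on $X\times Y$.

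\begin{theorem}\label{the:reduction}
(1) For every refinement $\cX$, the problem $\NCSP(\cH_\cX)$ is reducible to $\Part(M,\cL)$.\\
(2) If $(M,\cL)$ is locally rectangular, then $\Part(M,\cL)$ can be solved in polynomial time with oracles for the problems $\NCSP(\cH_\cX)$, where $\cX$ ranges over the refinements.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{the:main}]
The problem is in \#P. If some $\cH_\cX$ is not strongly balanced, it is \#P-hard by part (1) and Theorem~\ref{the:csp}. Otherwise $(M,\cL)$ is locally rectangular by Lemma~\ref{lem:local} below, and part (2) gives a polynomial time algorithm. There are finitely many refinements, they can be listed, and strong balance is decidable.
\end{proof}

\textbf{The algorithm.}
In \cite{KB} an instance is replaced by a single refined instance with the same solutions. We need a signed sum of polynomially many. The algorithm never branches on whether a particular value is used. It branches only on whether the values actually taken on two vertex sets produce an entry $0$, or an entry $1$, of $M$. Conditions of this kind can be counted using refinements alone. As in \cite{GGMRY}, the aim is to reach pure instances, and sparse-dense partitions are one of the tools.

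\smallskip
\textbf{Hardness.}
We join many copies of a graph according to a pattern and interpolate, which extends the use of large cliques and independent sets in \cite{DGR}. The result is a signed combination of counting CSPs, in which the one we want might cancel. We prevent this by adding vertices that measure how many ways there are to enforce a tuple. An inclusion-exclusion removes the interference between these vertices.

\section{Refinements}\label{sec:refinements}

Fix lists $L_1,\dots,L_k$. A \emph{pin} of a tuple $A$ is a pair $(y,\kappa)\in D\times\{0,1\}^k$ such that $A_i\sse R_{\kappa_i}(y)$ for all $i$. Let $\Pin(A)$ be the set of pins. The \emph{closure} $\ov A$ is the tuple with
\[
\ov A_i=\{a\in L_i\mid a\in R_{\kappa_i}(y)\text{ for all }(y,\kappa)\in\Pin(A)\}.
\]
We say that $A$ is \emph{closed} if $\ov A=A$.

\begin{lemma}\label{lem:closure}
(a) We have $A\sse\ov A$ and $\Pin(\ov A)=\Pin(A)$, and $\ov A$ is the least closed tuple containing $A$. If $Y\subsetneq Y'$ are closed, then $\Pin(Y')\subsetneq\Pin(Y)$.\\
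(b) If $A$ fits $\ve$, then so does $\ov A$.\\
(c) The nonempty entries of a closed pure tuple form a refinement. Every refinement, listed in any order, is a closed pure tuple for a suitable choice of $L_1,\dots,L_k$.
\end{lemma}

\begin{proof}
(a) Enlarging a tuple can only remove pins. By definition $\ov A$ is the largest tuple that has all the pins of $A$. Hence $\ov A$ is closed, closure is monotone, and a closed tuple is determined by its pins.

(b) Let $\ve^j$ be the $j$th column of $\ve$. For $y\in A_j$ the pair $(y,\ve^j)$ is a pin of $A$. Therefore $\ov A_i\times A_j\sse R_{\ve_{ij}}$ for all $i,j$. By symmetry, this says that $(a,\ve^i)$ is a pin of $A$ for every $a\in\ov A_i$. So $\ov A_i\times\ov A_j\sse R_{\ve_{ij}}$.

(c) An element $y$ and a colour $c$ extend to a pin $(y,\kappa)$ with $\kappa_i=c$ exactly when $A_i\sse R_c(y)$ and all products $\{y\}\times A_j$ are pure. So the two definitions agree.
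\end{proof}

\begin{example}[Continued from Example~\ref{exa:six}]
Let $P=\{00,01,10,11\}$. Every set $R_c(y)$ meets $P$ in two or four elements. Hence, when $\cL=\{D\}$, taking the closure adds $11$ to the middle set of the derectangularising sequence. The composition then becomes rectangular.
\end{example}

\begin{lemma}\label{lem:mobius}
Let $\cF$ be a set of tuples that contains all subtuples and the closures of its members. There are integers $c_Y$, indexed by the closed $Y\in\cF$, such that for every typed graph $G$
\[
|\{\vf\mid \vf\text{ is a solution and }\im(\vf)\in\cF\}|=\sum_Yc_YZ_Y(G).
\]
Moreover, $c_Y=1$ if $Y$ is maximal in $\cF$.
\end{lemma}

\begin{proof}
Define the $c_Y$ from the top down by $\sum_{Y'\supseteq Y}c_{Y'}=1$, where $Y$ and $Y'$ range over the closed members of $\cF$. A solution with image $A\in\cF$ contributes $\sum_{Y\supseteq A}c_Y=\sum_{Y\supseteq\ov A}c_Y=1$ to the right-hand side. If $A\notin\cF$, no member of $\cF$ contains $A$.
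\end{proof}

\begin{lemma}\label{lem:local}
If $\cH_\cX$ is strongly balanced for every refinement $\cX$, then $(M,\cL)$ is locally rectangular.
\end{lemma}

\begin{proof}
Suppose $X,Y$ violate local rectangularity. Only one entry on $X\times Y$ is not a star, so $(X,Y)$ is a pure tuple. By Lemma~\ref{lem:closure} its closure $(X',Y')$ gives a refinement. The relation $R_*\cap(X'\times Y')$ contains exactly three pairs of $X\times Y$. It is therefore not rectangular, contrary to Theorem~\ref{the:csp}.
\end{proof}

\section{An Algorithm for Counting Partitions}

In this section we prove Theorem~\ref{the:reduction}(2). Assume that $(M,\cL)$ is locally rectangular. Fix an input graph $G=(V,E)$ with lists and a linear order on $V$. Let $N(x)$ denote the set of neighbours of $x$.

\subsection{Descriptions}

For $U,W\sse V$ and $c\in\{0,1\}$, the \emph{atom} $[U,W]_c$ is the statement $\vf(U)\times\vf(W)\sse R_c$ about a solution $\vf$. Its negation says that some entry of $M$ on $\vf(U)\times\vf(W)$ equals $1-c$. In that case we say that $(U,W)$ \emph{shows} $1-c$. The pair is \emph{mixed} if it shows both $0$ and $1$. We omit braces around single vertices.

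A \emph{description} is a conjunction of atoms and negated atoms, and its \emph{length} is their number. It is \emph{complete} if there is a partition $\cP$ of $V$ such that, for all $U,W\in\cP$, it contains $[U,W]_0$ or $[U,W]_1$ unnegated.

\begin{lemma}\label{lem:complete}
The solutions that satisfy a complete description of bounded length can be counted in polynomial time with oracles for the problems $\NCSP(\cH_\cX)$.
\end{lemma}

\begin{proof}
Inclusion-exclusion on the negated atoms reduces the task to boundedly many complete descriptions without negations. Consider one of them. Put two vertices in the same class if they have the same list and belong to the same sets among those named in the description. This gives boundedly many classes $V_1,\dots,V_k$, which we use as types.

The description is equivalent to the conjunction of the atoms $[V_i,V_j]_c$ with $c\in C_{ij}$, for certain sets $C_{ij}=C_{ji}\sse\{0,1\}$. These sets are nonempty by completeness. So the description says that $\im(\vf)\in\cF$, where $\cF$ consists of the tuples that fit every pattern with $\ve_{ij}\in C_{ij}$ for all $i,j$. By Lemma~\ref{lem:closure}(b), Lemma~\ref{lem:mobius} applies to $\cF$. It remains to compute $Z_Y(G)$ for closed pure tuples $Y$. This number is $0$ if $Y$ has an empty entry. Otherwise it takes one oracle call, by Lemmas~\ref{lem:views} and~\ref{lem:closure}(c).
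\end{proof}

\subsection{Splitting a class}

We now examine an unknown solution $\vf$ by asking queries. A \emph{query} is a list of descriptions of bounded length, computable in polynomial time from the input and the earlier answers. Every solution consistent with the earlier answers must satisfy exactly one description in the list, and that description is the \emph{answer}. Two kinds of query are always available.

\begin{itemize}
\item A \emph{test} asks for the truth values of boundedly many atoms.
\item A \emph{search} applies when $(U,W)$ is known to show $c$. It asks for the first $x\in U$, in a specified order, such that $(x,W)$ shows $c$. The answer $x$ is described by $[U^{<x},W]_{1-c}\wedge\neg[x,W]_{1-c}$, where $U^{<x}$ consists of the vertices of $U$ before $x$.
\end{itemize}

A \emph{split} of $U$ is a partition of $U$ into at most three parts, each of whose images under $\vf$ is a proper subset of $\vf(U)$. Suppose that $(x,U)$ is mixed. Then $\vf(U)$ contains values $b_0,b_1$ with $M(\vf(x),b_c)=c$. No neighbour of $x$ takes the value $b_0$, and no non-neighbour other than $x$ takes $b_1$. Hence $U\cap\{x\}$, $U\cap N(x)$ and the rest of $U$ form a split, which we call the \emph{split along $x$}.

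\begin{lemma}\label{lem:split}
Let all vertices of $U$ have the same list, and likewise for $W$. Suppose the earlier answers imply that $(U,W)$ is mixed. Suppose also that either $U=W$, or $U\cap W=\emptyset$ and the answers imply that neither $(U,U)$ nor $(W,W)$ is mixed. Then boundedly many queries determine a split of $U$ or of $W$.
\end{lemma}

\begin{proof}
Put $A=\vf(U)$ and $B=\vf(W)$, and let $\deg(w)=|N(w)\cap U|$.

\smallskip\noindent
\textsc{Step 1.} For $c=0,1$, search for the first $v_c\in U$ such that $(v_c,W)$ shows $c$, and test whether $(v_c,W)$ is mixed. If one of these pairs is mixed, split $W$ along that vertex and stop.

\smallskip\noindent
\textsc{Step 2.} Order $W$ by non-increasing degree and search for the first $w_0$ such that $(w_0,v_0)$ shows $0$. Order $W$ by non-decreasing degree and search for the first $w_1$ such that $(w_1,v_1)$ shows $1$. Ties are broken by the order on $V$. Test whether the pairs $(w_c,U)$ are mixed. If one is, split $U$ along that vertex and stop.

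\smallskip
Suppose we have not stopped, and let $a_c=\vf(v_c)$ and $b_c=\vf(w_c)$. Then $B\sse R_c(a_c)$ and $A\sse R_c(b_c)$ for $c=0,1$. Consequently
\begin{equation}\label{eq:four}
M(a_0,b_0)=0,\qquad M(a_1,b_1)=1,\qquad M(a_0,b_1)=M(a_1,b_0)=*.
\end{equation}

\noindent\emph{Case 1: $U\cap W=\emptyset$.}
The products $A\times A$ and $B\times B$ are pure. No $x\in A$ has $M(x,b_0)=M(x,b_1)=*$, for otherwise $\{x,a_0\}$ and $\{b_0,b_1\}$ would violate local rectangularity. Let $U^*=\{u\in U\mid M(\vf(u),b_0)=*\}$. Since $A\sse R_0(b_0)$, every neighbour of $w_0$ in $U$ lies in $U^*$. Since $A\sse R_1(b_1)$, every $u\in U^*$ has $M(\vf(u),b_1)=1$. Thus
\[
N(w_0)\cap U\sse U^*\sse N(w_1)\cap U,
\]
and $\deg(w_0)\le\deg(w_1)$.

If the degrees are equal, then $N(w_0)\cap U=U^*$. By \eqref{eq:four} this set contains every vertex of $U$ with value $a_1$ and none with value $a_0$. Together with its complement it is a split of $U$.

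If $\deg(w_0)<\deg(w_1)$, divide $W$ into the vertices of degree greater than $\deg(w_0)$ and the others. The former precede $w_0$ in the first order, so none has value $b_0$. The latter precede $w_1$ in the second order, so none has value $b_1$. This is a split of $W$.

\smallskip\noindent\emph{Case 2: $U=W$.}
Now $A=B$. On $A$, the rows $a_0,b_0$ contain no $1$ and the rows $a_1,b_1$ contain no $0$. So $M$ has only stars on $\{a_0,b_0\}\times\{a_1,b_1\}$. If $M(a_0,a_0)$ were a star, the sets $\{a_0,b_0\}$ and $\{a_0,a_1\}$ would violate local rectangularity, the only non-star entry between them being $M(b_0,a_0)=0$. Hence $M(a_0,a_0)=0$. In the same way $M(a_1,a_1)=1$.

Let $x\in A$ have $M(x,x)=*$. If $M(x,a_c)=*$, then $X=Y=\{x,a_c\}$ violates local rectangularity. So $M(x,a_0)=0$ and $M(x,a_1)=1$. We have shown:
\begin{equation}\label{eq:diag}
\text{if $u\in U$ and $(u,U)$ is not mixed, then $M(\vf(u),\vf(u))\in\{0,1\}$.}
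\end{equation}

Let $z$ be the first vertex of $U$ such that $(z,U)$ is mixed, if there is one. Let $U'=U^{<z}$, or $U'=U$ if there is no such vertex. For $c=0,1$ let $U_c$ consist of the $u\in U'$ with $M(\v f(u),\vf(u))=c$. By \eqref{eq:diag} these two sets partition $U'$. The set $U_0$ is a union of at most $|D|$ independent sets, and $U_1$ is a union of at most $|D|$ cliques. So $(U_0,U_1)$ is a $|D|$-sparse-dense partition of $G[U']$, and Lemma~\ref{lem:sd} lists all candidates for $(z,U_0,U_1)$ in polynomial time. Describe a candidate by
\[
[U_0,U]_0\wedge[U_1,U]_1\wedge\neg[z,U]_0\wedge\neg[z,U]_1,
\]
omitting the last two terms if $z$ is absent.

The solution $\vf$ satisfies the description of its own triple. It satisfies no other. Indeed, such a description forces $z$ to be the first vertex with $(z,U)$ mixed, or forces there to be none, and then \eqref{eq:diag} determines $U_0$ and $U_1$. Hence the list is a query, and we ask it. If $z$ exists, split $U$ along $z$. Otherwise $(U_0,U_1)$ is a split of $U$, because $a_1\notin\vf(U_0)$ and $a_0\notin\vf(U_1)$.
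\end{proof}

\subsection{The Algorithm}

\begin{proposition}\label{pro:tree}
One can compute in polynomial time a list of complete descriptions of bounded length such that every solution satisfies exactly one of them.
\end{proposition}

\begin{proof}
Start with the partition $\cP$ of $V$ according to lists, and repeat the following round.
\begin{enumerate}
\item Test all atoms $[U,W]_c$ with $U,W\in\cP$. If no pair is mixed, stop.
\item Choose a mixed pair $(U,W)$ by a fixed rule, with $U=W$ if possible.
\item Apply Lemma~\ref{lem:split}, and replace the class that is split by its nonempty parts.
\end{enumerate}
For a solution $\vf$, the positive integer $\sum_{U\in\cP}4^{|\vf(U)|}$ decreases with each split. So there are at most $|\cL|\,4^{|D|}$ rounds, and the numbers of classes and queries are bounded. When the procedure stops, the conjunction of its answers is a complete description.

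To produce the list, explore all possible sequences of answers. Abandon a branch if it exceeds the bound on the number of rounds, or if it has $\deg(w_0)>\deg(w_1)$ in Case~1. No solution follows such a branch. The resulting tree has bounded depth and polynomial branching. For each branch on which the procedure stops, output the conjunction of its answers. By the definition of a query, each solution satisfies the answers along exactly one branch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:reduction}(2)]
Apply Lemma~\ref{lem:complete} to each description given by Proposition~\ref{pro:tree} and add the results.
\end{proof}

\section{Hardness and Interpolation}

In this section we prove Theorem~\ref{the:reduction}(1). Local rectangularity is not assumed. Call a function of typed graphs \emph{available} if it can be computed in polynomial time with an oracle for $\Part(M,\cL)$. In each statement the lists $L_1,\dots,L_k$ and the pattern $\ve$ are arbitrary but fixed, and constants may depend on them.

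\subsection{Enforcing a pattern}

\begin{lemma}\label{lem:pattern}
The number of solutions whose image fits $\ve$ is available.
\end{lemma}

\begin{proof}
Let $n(A)$ be the number of solutions for $G$ with image exactly $A$. For a set $\cS$ of tuples put $n(\cS)=\sum_{A\in\cS}n(A)$. Call tuples $A,B$ \emph{compatible} if $A_i\times B_j\sse R_{\ve_{ij}}$ for all $i,j$. A tuple is compatible with itself exactly when it fits $\ve$.

Let $z_t$ be the number of solutions for $G\oplus_\ve\dots\oplus_\ve G$, with $t$ copies. Such a solution is a sequence of $t$ solutions for $G$ with pairwise compatible images. Group these sequences by the set $\cQ$ of images that occur. Distinct members of $\cQ$ are compatible. Let $\cQ'$ consist of the members that fit $\ve$, and let $b=|\cQ-\cQ'|$. Each member of $\cQ-\cQ'$ occurs exactly once, and each member of $\cQ'$ at least once. By inclusion-exclusion, the contribution of $\cQ$ to $z_t$ is
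\begin{equation}\label{eq:contribution}
t(t-1)\cdots(t-b+1)\Bigl(\prod_{A\in\cQ-\cQ'}n(A)\Bigr)
\sum_{\cS\sse\cQ'}(-1)^{|\cQ'-\cS|}\,n(\cS)^{t-b}.
\end{equation}
Therefore, for $t>2^{k|D|}$,
\[
z_t=\sum_\lambda p_\lambda(t)\lambda^t,
\]
where $\lambda$ ranges over a constant number of distinct positive integers and the $p_\lambda$ are rational polynomials of constant degree.

The sequence $z_t$ thus satisfies a linear recurrence of constant order. From a constant number of oracle values we find its minimal recurrence by linear algebra. The characteristic roots are the integers $\lambda$ with $p_\lambda\ne0$, and they can be found in polynomial time. One more linear system gives the polynomials $p_\lambda$.

The terms of \eqref{eq:contribution} with $b\ge1$ have a factor $t$, so they contribute nothing to $p_\lambda(0)$. Hence
\[
\sum_\lambda p_\lambda(0)\,\lambda
=\sum_{\cQ:\ \cQ=\cQ'}\ \sum_{\cS\sse\cQ}(-1)^{|\cQ-\cS|}\,n(\cS).
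\]
The inner sum equals $n(A)$ if $\cQ=\{A\}$, and is $0$ otherwise. So the total is the required number.
\end{proof}

\subsection{Isolating a refinement}

Define
\[
\omega(y)=|\{L\in\cL\mid y\in L\}|\cdot|\{c\in\{0,1\}\mid(y,y)\in R_c\}|,
\qquad w(A)=\sum_{(y,\kappa)\in\Pin(A)}\omega(y).
\]
Every $\omega(y)$ is positive. By Lemma~\ref{lem:closure}(a), the function $w$ is non-increasing, satisfies $w(\ov A)=w(A)$, and is strictly decreasing on closed tuples.

\begin{lemma}\label{lem:weight}
For every $s$, the number of solutions whose image $A$ fits $\ve$ and has $w(A)\ge s$ is available.
\end{lemma}

\begin{proof}
Fix $m\ge0$. For each $r\in[m]$ choose a list $L^r\in\cL$, a vector $\kappa^r\in\{0,1\}^k$ and a colour $c_r\in\{0,1\}$. For each pair $r<r'$ choose $e_{rr'}\in\{0,1,*\}$. Add to $G$ vertices $x_1,\dots,x_m$, where $x_r$ has the new type $k+r$ and list $L^r$. Extend the graph and the pattern symmetrically by
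\[
G(x_r,v)=\kappa^r_{\tau(v)},\qquad \ve_{k+r,i}=\kappa^r_i,\qquad \ve_{k+r,k+r}=c_r
\]
for old vertices $v$ and $i\in[k]$. Let the pair $(G(x_r,x_{r'}),\ve_{k+r,k+r'})$ be $(0,0)$, $(1,1)$ or $(0,1)$ according as $e_{rr'}$ is $0$, $1$ or $*$.

Lemma~\ref{lem:pattern}, applied to the extension, counts the sequences $(\vf,y_1,\dots,y_m)$ in which $\vf$ is a solution for the original graph, $\im(\vf)$ fits the original pattern, and
\[
y_r\in L^r,\qquad (y_r,y_r)\in R_{c_r},\qquad (y_r,\kappa^r)\in\Pin(\im(\vf)),\qquad (y_r,y_{r'})\in R_{e_{rr'}}.
\]
Add these counts over all choices, with a factor $-1$ for each $e_{rr'}=*$. The indicator functions satisfy $\mathbf 1_{R_0}+\mathbf 1_{R_1}-\mathbf 1_{R_*}=1$, so the conditions between different $y_r$ disappear. The result is $\sum_\vf w(\im(\vf))^m$, summed over the solutions whose image fits $\ve$.

The values of $w$ lie in $\{0,\dots,T\}$ for a constant $T$. Taking $m=0,\dots,T$ and solving a Vandermonde system gives the number of these solutions with each value of $w$.
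\end{proof}

The last step of the next proof is the classical argument for the independence of multiplicative functions. Related arguments extract single terms from combinations of homomorphism counts in \cite{CM,CDM}.

\begin{proposition}\label{pro:isolate}
If $X$ is a closed tuple that fits $\ve$, then $Z_X$ is available.
\end{proposition}

\begin{proof}
Among the closed tuples $Y$ that fit $\ve$ and have $Z_Y=Z_X$ as functions of typed graphs, let $s$ be the largest value of $w(Y)$. Let $\cF$ consist of the tuples $A$ that fit $\ve$ and have $w(A)\ge s$. It contains the subtuples and closures of its members. By Lemmas~\ref{lem:mobius} and~\ref{lem:weight}, the function $\Phi=\sum_Yc_YZ_Y$ is available, where $Y$ ranges over the closed members of $\cF$.

Every closed $Y\in\cF$ with $Z_Y=Z_X$ has $w(Y)=s$. Such a $Y$ is maximal in $\cF$, since $Y\subsetneq A$ implies $w(A)=w(\ov A)<s$. So $c_Y=1$. After collecting equal functions we therefore have
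\[
\Phi=\gamma_1Z_1+\dots+\gamma_hZ_h,\qquad Z_1=Z_X,\quad\gamma_1>0,
\]
with $Z_1,\dots,Z_h$ distinct.

For each $j>1$ fix a typed graph $T_j$ with $Z_j(T_j)\ne Z_1(T_j)$. By Lemma~\ref{lem:views},
\[
\Phi(G\oplus_\ve T_j)-Z_j(T_j)\Phi(G)=\sum_i\gamma_i\bigl(Z_i(T_j)-Z_j(T_j)\bigr)Z_i(G).
\]
This is an available combination in which $Z_j$ has coefficient zero and $Z_1$ does not. Applying the operation for $j=2,\dots,h$ in turn leaves a nonzero constant multiple of $Z_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:reduction}(1)]
By Lemma~\ref{lem:closure}(c), list $\cX$ as a closed tuple $X$ that fits a pattern $\ve$. First consider an instance of $\NCSP(\cH_\cX)$ with no \emph{loops}, that is, no constraints of the form $R_*(v,v)$. Take its variables as vertices and their sorts as types. Join vertices of types $i,j$ with colour $1-\ve_{ij}$ if they share a constraint, and with colour $\ve_{ij}$ otherwise. By Lemma~\ref{lem:views} the instance has $Z_X(G)$ solutions, and Proposition~\ref{pro:isolate} computes this number.

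If some relation $R_*\cap(X_i\times X_i)$ is not rectangular, then loop-free instances are already \#P-hard by Theorem~\ref{the:dg}, and the reduction follows. Assume that all these relations are rectangular, and regard each as a graph on $X_i$. In such a graph, two vertices with a common neighbour have equal neighbourhoods. So a value $a$ starts a closed walk of length three only if it has a loop. In that case it starts exactly $d(a)^2$ such walks, where $d(a)=|R_*(a)\cap X_i|$.

Replace each loop at a variable $v$ by $t\ge1$ triangles through $v$, each with two new variables of the sort of $v$. The new instance is loop-free. It has $\sum_\mu N_\mu\mu^{2t}$ solutions, where $N_\mu$ counts the original solutions for which the product of $d(\vf(v))$ over the looped variables equals $\mu$. Each $\mu$ is a product of at most $n$ numbers from $[|D|]$, where $n$ is the number of variables. So there are polynomially many possible values, all positive. A Vandermonde system gives every $N_\mu$, and hence their sum.
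\end{proof}

\section{Binarization}

Binarization makes the relations of a structure into sorts, so that only binary rectangular relations remain; see \cite{KB} and, earlier, \cite{BDGJJR}. A bipartite form of it can be encoded in a single matrix.

Let $\cH=(H;Q_1,\dots,Q_m)$. We may assume that $m\ge1$ and that all relations are nonempty. Let $r$ be the largest arity and let $Q_0=\{(h,\dots,h)\mid h\in H\}\sse H^r$. The set $D$ is the disjoint union of the \emph{left blocks} $Q_0,\dots,Q_m$ and the \emph{right blocks} $H_1,\dots,H_r$, which are copies of $H$. Define $M$ as follows.
\begin{itemize}
\item Entries inside a left block are $0$. Entries between different left blocks are $1$.
\item Entries inside a right block are $1$. Entries between different right blocks are $0$.
\item For $\mathbf a\in Q_j$ and $h\in H_s$, the entry is $*$ if $\mathbf a$ has an $s$th coordinate and it equals $h$. Otherwise the entry is $0$.
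\end{itemize}

\begin{proof}[Proof of Theorem~\ref{the:binary}]
The family $\cX$ of all blocks is pure. It is also a refinement of $(M,\{D\})$. To see this, let $X$ be a block and $a\notin X$. We exclude $a$ using
\begin{itemize}
\item any $y\in X$ and $c=0$, if $X$ and $a$ are both on the left;
\item any $y\in X$ and $c=1$, if both are on the right;
\item $y=a$ and $c=0$, if $X$ is on the left and $a$ on the right;
\item any $y$ in a left block not containing $a$, and $c=0$, in the remaining case.
\end{itemize}

We translate an instance of $\NCSP(\cH)$ into one of $\NCSP(\cH_\cX)$. For each variable $v$, create a variable of sort $Q_0$ and join it to new variables $v^1,\dots,v^r$ of sorts $H_1,\dots,H_r$. For each constraint $Q_j(v_1,\dots,v_\ell)$, create a variable of sort $Q_j$ and join it to $v_1^1,\dots,v_\ell^\ell$. The solutions correspond bijectively. By Theorem~\ref{the:reduction}(1), $\NCSP(\cH)$ is reducible to $\Part(M)$.

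For the converse, note that if $Y\times Y$ is pure then $Y$ lies in a single block. The star relation between two blocks is empty or is the graph of a function. So $(M,\{D\})$ is locally rectangular. A set $R_c(y)$ meets a block in the whole block, in the empty set, or in the elements with one prescribed coordinate. Hence every member of a refinement is obtained from a block by fixing some coordinates.

An instance over a refinement therefore either uses an empty relation, or translates into an instance over $\cH$ with equality and constants. In the translation, a variable whose sort lies in $Q_j$ becomes a tuple of variables constrained by $Q_j$, and each binary constraint becomes an equality. Theorems~\ref{the:constants} and~\ref{the:reduction}(2) complete the proof.
\end{proof}

\begin{remark}
The reductions in this proof do not use Theorem~\ref{the:csp}. Thus the dichotomy for counting matrix partitions without lists implies the dichotomy for the counting CSP, as well as following from it by Theorem~\ref{the:reduction}.
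\end{remark}

\end{document}
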